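# Universal power-law tail of the stiff interphase in composites with a strongly disordered host

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stiffened layer that a disordered solid forms near a rigid body is studied in a lattice random matrix model. The existing theory of this layer relies on planar diagrams and a gradient expansion, and it predicts an exponential decay of the excess stiffness. It is proved that the actual decay at a distance $z$ from a wall is $z^{-d}$ in $d=2,3$ dimensions, with an amplitude found in closed form. The same law holds for the density of states of self-stress in any stationary ergodic network that is locally rigid, without the planar approximation. The error of the planar approximation is bounded uniformly in the sample size and geometry. The known continuum equation is proved to be the limit of strong disorder. In two dimensions its length scale acquires a logarithmic factor with a universal coefficient.

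## I. Introduction

An amorphous solid responds to a uniform load with irregular, non-affine atomic displacements. Continuum elasticity applies to it only above a heterogeneity length of many atomic sizes [1]. A rigid body hinders these displacements and so stiffens the material around it. Such an interphase is postulated in three-phase models of nanocomposites [2] and was observed in molecular dynamics of polystyrene around a silica particle [3].

Conyuh, Semenov and Beltukov [4] derived the interphase from a random force-constant matrix $\Phi=AA^T$. They found that the local moduli exceed the bulk moduli by a factor $\alpha$ obeying

$$\alpha=1+\xi^2\Delta\ln\alpha,\qquad \xi\propto\varkappa^{-1/2}, \tag{1}$$

where $\varkappa$ is the relative excess of bonds over degrees of freedom. Far from a wall, Eq. (1) gives $\alpha-1\propto e^{-z/\xi}$.

This theory was later applied to layered and particulate composites [5]. The same length governs exponential correlations of the non-affine field, whose rotor was also found to have small power-law tails [6]. Most recently, Babin, Raikov and Beltukov [7] treated vector displacements and correlated bonds. They obtained a one-parameter generalization of Eq. (1), which becomes a screened Poisson equation at weak contrast, and compared it with simulations.

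Two approximations underlie these equations. Non-planar diagrams are discarded, and the resulting Dyson equation is expanded at long wavelengths. Neither step is obviously safe in the static limit, where the elastic Green function has infinite range.

In the present paper, both steps are put under control for independent Gaussian bonds (Theorems 1 and 2). The second step is shown to miss the leading behavior at large distances (Theorems 3 and 4). For an isotropic three-dimensional host with Poisson's ratio $\nu$ and $\rho$ atoms per unit volume, the Dyson equation gives

$$\alpha-1\simeq\frac{1}{8\pi\varkappa\rho z^3}\left[1+\frac{1}{(1-\nu)(3-4\nu)}\right],\qquad z\to\infty, \tag{2}$$

for every $\varkappa>0$.

## II. Linear response

Atoms are labelled by the sites of $\mathbb Z^d$, $d=2,3$, so that $\rho=1$. The deformation of the cell $x$ by a displacement field $u$ is

$$B_xu=\sum_{y\in\mathcal S}b_y\,u(x+y)\in\mathbb R^r. \tag{3}$$

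The stencil $\mathcal S$ is finite and contains the corners of the unit cube. The form $|B_xu|^2$ is assumed to have the symmetry of the cube and to vanish exactly on infinitesimal rigid motions of the stencil. An example is the isotropic elastic energy of the multilinear interpolation of $u$ in the cube.

In general, $|B_xu|$ bounds the symmetric gradient $e(u)$ of this interpolation, so Korn's inequalities apply. The reference elasticity tensor is defined by $e\cdot\mathcal Ce=|B_xu|^2$ for $u(y)=ey$.

Disorder enters through random matrices $Z_x$:

$$\Phi=\sum_xB_x^TZ_x^TZ_xB_x. \tag{4}$$

Each row of $Z_xB_x$ is a bond, that is, a column of $A$. Rigid bodies restrict $u$ to a linear space $V$ of finitely supported fields. These may vanish inside a wall or reduce to a rigid motion on each inclusion. Matrices are inverted on $V$, and the mean static response is described by $\Phi^{\rm eff}=\langle\Phi^{-1}\rangle^{-1}$.

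There is also an exact local measure of stiffness. Let $P$ be the orthogonal projector onto the closure of $ZBV$ in the space of bond extensions, and let $T_x=\operatorname{Tr}P_{xx}$. A misfit $\delta$ imposed on bond $k$ leaves the energy $(1-P_{kk})\delta^2/2$ after relaxation. The sum of $1-P_{kk}$ over all bonds is the number of states of self-stress [8]. A decrease of $T_x$ is therefore an increase of their local density.

A stationary network is called *locally rigid* if there are a finite set $\Lambda\ni0$ and stationary variables $\theta_x$ such that, for all $u$,

$$|B_xu|^2\le\theta_x^2\sum_{y\in x+\Lambda}|Z_yB_yu|^2,\qquad \langle\theta_x^{20}\rangle+\langle\|Z_x\|^{20}\rangle<\infty. \tag{5}$$

Individual cells may be floppy.

## III. Random matrix approach

A large parameter is introduced as in Wegner's orbital model [9]. The displacement field is taken in $s$ copies, and $B$ and $V$ act on each copy separately. The $Z_x$ are independent $ms\times rs$ matrices with independent centered Gaussian entries of variance $1/s$. Here $m=(1+\varkappa)d$, and $ms$ is an integer. This is the independent-bond ensemble of Ref. [4] with covariances $s^{-1}B_x^TB_x\otimes1_s$. The mean relaxed stiffness of a bond is $g_x=1-\langle T_x\rangle/(ms)$.

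The planar equation involves one copy only. For weights $\beta_x$, always taken between two positive constants, define

$$(\phi,\Gamma^V(\beta)\phi)=\sup_{u\in V}\Big[2(\phi,Bu)-\sum_x\beta_x|B_xu|^2\Big],\qquad \tau_x^V(\beta)=\beta_x\operatorname{Tr}\Gamma^V_{xx}(\beta). \tag{6}$$

At zero frequency, Eqs. (9) and (10) of Ref. [4] read, for every $s$,

$$\Phi^{\rm pl}=m\sum_x\gamma_xB_x^TB_x\otimes1_s,\qquad m\gamma_x+\tau_x^V(\gamma)=m. \tag{7}$$

The operator $\Pi^V=\Gamma^V(1)$ projects onto the closure of $BV$. Without rigid bodies it is denoted by $\Pi$. Its Fourier symbol $\Pi(q)$ has rank $d$, so the bulk solution is $\gamma_0=\varkappa/(1+\varkappa)$. Since $\tau$ is unchanged by a common rescaling of the weights, the contrast $\alpha_x=\gamma_x/\gamma_0$ obeys

$$\mathcal R_x(\alpha)\equiv\varkappa d\,(\alpha_x-1)-d+\tau_x^V(\alpha)=0. \tag{8}$$

Definition (6) shows that $0\le\tau_x^V\le r$ and that $\tau_x^V$ grows with $V$. If $\beta\le\lambda\beta'$ on all cells that $V$ can deform, it also gives

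$$\tau_x^V(\beta)\ge\frac{\beta_x}{\lambda\beta_x'}\,\tau_x^V(\beta'). \tag{9}$$

**Comparison principle.** *If $\mathcal R(\beta)\le0\le\mathcal R(\beta')$ in every cell, then $\beta\le\beta'$.*

Indeed, put $\lambda=\sup\beta/\beta'$. By Eq. (9),

$$\varkappa d(\beta_x-\beta_x')\le r\,[1-\beta_x/(\lambda\beta'_x)].$$

The right side tends to zero along a maximizing sequence of cells, which excludes $\lambda>1$. This argument is familiar for monotone fixed-point equations [10].

The map $\gamma\mapsto[1+\operatorname{Tr}\Gamma_{xx}^V(\gamma)/m]^{-1}$ preserves order, and its iterates starting from $\gamma_0$ increase to a solution. Thus Eq. (8) has exactly one solution, and $1\le\alpha\le1+1/\varkappa$. Uniqueness at nonzero imaginary frequency was noted in Ref. [6].

**Theorem 1.** *Fix $B$ and $\varkappa>0$. There are constants $C$ and $s_0$ such that the Gaussian network is locally rigid for $s\ge s_0$. Moreover, for every finite-dimensional $V$, every load $f$ and every cell $x$,*

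$$\big|f^T\langle\Phi^{-1}\rangle f-f^T(\Phi^{\rm pl})^{-1}f\big|\le\frac Cs\,f^T(\Phi^{\rm pl})^{-1}f,\qquad \Big|\frac{g_x}{\gamma_x}-1\Big|\le\frac Cs. \tag{10}$$

The proof is given in Appendix A. Deterministic equivalents for columns with different covariances are well known at a nonzero spectral parameter [11]. Equation (10) holds at zero frequency, and the sample may be arbitrarily large at fixed $s$.

## IV. Effective elastic medium

The coupling between cells in Eq. (8) is described by

$$w(y)=\operatorname{Tr}\,\Pi_{0y}\Pi_{y0},\qquad D(\ell)=\frac1{2d}\sum_{|y|\le\ell}w(y)|y|^2. \tag{11}$$

Although the bonds have a finite range, $w$ decays only as $|y|^{-2d}$. Define the heterogeneity length by

$$\xi^2=\frac{D(\varkappa^{-1/2})}{\varkappa d}. \tag{12}$$

In three dimensions $D(\infty)$ is finite, and $D(\infty)/d$ is the coefficient $\xi_b^2$ of Ref. [4]. In two dimensions this coefficient diverges. For isotropic $\mathcal C$ with two-dimensional Poisson's ratio $\nu$, Appendix B gives

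$$\xi^2\simeq\frac{1+\nu}{8\pi\varkappa}\ln\frac1\varkappa\qquad(d=2,\ \varkappa\to0). \tag{13}$$

No other property of the bonds enters Eq. (13).

Let the host occupy $\xi\Omega$, where the open set $\Omega$ has a smooth boundary that is compact, periodic or flat. Assume that $V$ contains all finitely supported fields vanishing outside $\xi\Omega$, and that $B_xV=0$ when the stencil of $x$ misses $\xi\Omega$. This covers both clamped and mobile inclusions.

**Theorem 2.** *As $\varkappa\to0$, $\alpha_x-\alpha_*(x/\xi)\to0$ uniformly for $x/\xi$ in compact subsets of $\Omega$. Here $\alpha_*\ge1$ is the unique solution of*

$$\alpha_*=1+\Delta\ln\alpha_*\quad\text{in }\Omega,\qquad\alpha_*\to\infty\quad\text{at }\partial\Omega. \tag{14}$$

The proof is given in Appendix B. It yields the infinite boundary value as well as the equation. However, the theorem does not determine the decay at fixed $\varkappa$, which is considered next.

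### A. Flat boundary

Let all sites with $x_1\le0$ be clamped, and write $z=x_1$. The excess density of states of self-stress is

$$n(z)=\langle T_x\rangle_{\rm bulk}-\langle T_x\rangle_{\rm wall}\ge0. \tag{15}$$

Its continuum counterpart is defined as follows. Consider the finite-energy fields on $\mathbb R^d$, modulo rigid motions, that satisfy the equilibrium equations for $X_1>0$. Let $h_j$ be a basis of this space, orthonormal in the energy $\int e\cdot\mathcal Ce$. Translation and scale invariance give, for $X_1>0$,

$$\sum_je(h_j)\cdot\mathcal Ce(h_j)=\mathcal A[\mathcal C]\,X_1^{-d}. \tag{16}$$

The number $\mathcal A$ is positive and does not change when $\mathcal C$ is multiplied by a constant.

**Theorem 3.** *Consider any stationary, ergodic, locally rigid network (4), with macroscopic elasticity tensor $\bar{\mathcal C}$. Then*

$$\lim_{z\to\infty}z^dn(z)=\mathcal A[\bar{\mathcal C}]. \tag{17}$$

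*For an isotropic tensor with Poisson's ratio $\nu$,*

$$\mathcal A=\frac{3}{8\pi}\left[1+\frac1{(1-\nu)(3-4\nu)}\right]\quad(d=3),\qquad \mathcal A=\frac{7+\nu^2}{4\pi(3-\nu)}\quad(d=2). \tag{18}$$

The bonds need not be Gaussian or independent, and no large or small parameter is involved. Equation (17) is proved in Appendix C, and Eq. (18) in Appendix D. Appendix D also shows that the tail survives the nonlinear feedback in Eq. (8).

**Theorem 4.** *For every $\varkappa>0$, the solution of Eq. (8) near a flat wall satisfies*

$$\lim_{z\to\infty}z^d(\alpha_x-1)=\frac{\mathcal A[\mathcal C]}{\varkappa d}. \tag{19}$$

For $d=3$ and isotropic $\mathcal C$, this is Eq. (2).

The two theorems can be compared in the Gaussian ensemble at fixed $s\ge s_0$. Invariance under rotations of the copies gives $\bar{\mathcal C}=\bar{\mathcal C}_1\otimes1_s$, so $\mathcal A[\bar{\mathcal C}]=s\mathcal A[\bar{\mathcal C}_1]$. Since $\langle T_x\rangle_{\rm bulk}=ds$ (Appendix C), Theorem 3 yields

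$$\frac{g_x}{\gamma_0}-1\simeq\frac{\mathcal A[\bar{\mathcal C}_1]}{\varkappa d\,z^d}. \tag{20}$$

Thus the sum of all non-planar diagrams affects the tail of $g_x$ only through the macroscopic elasticity tensor.

### B. Spherical inclusion

For an inclusion of radius $R\propto\xi$, Theorem 2 justifies the radial equation of Ref. [4]. Its exponential tail again fails at large distances.

Equation (9) and $\alpha\ge1$ give $\tau_x^V(\alpha)\le\alpha_x\tau_x^V(1)$. Substitution into Eq. (8) yields

$$m(\alpha_x-1)\ge d-\tau_x^V(1)=\sum_y\|(\Pi-\Pi^V)_{yx}\|_2^2,$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. If the inclusion contains the stencil of cell $0$, then $\Pi^V_{0x}=0$. Keeping only the term $y=0$ gives

$$\alpha_x-1\ge w(x)/m. \tag{21}$$

At large distances $w$ is the squared strain field of an elastic dipole. For isotropic $\mathcal C$ it is asymptotic to a positive multiple of $|x|^{-2d}$. In three dimensions the contrast therefore decays no faster than $|x|^{-6}$.

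## V. Elastic properties of nanocomposite

Reference [4] computes the stiffness of a composite by solving Eq. (1) and inserting the result into classical elasticity. Theorems 1 and 2 show that this procedure is exact in a definite limit.

Let $\Omega$ be bounded, with a clamped exterior and finitely many mobile rigid inclusions. Apply the load $f_x=\xi^{-1-d/2}F(x/\xi)$, with continuous $F$, to one copy. Then

$$\lim_{\varkappa\to0}\lim_{s\to\infty}\varkappa d\,f^T\langle\Phi^{-1}\rangle f=\sup_U\Big[2\int F\cdot U-\int_\Omega\alpha_*\,e(U)\cdot\mathcal Ce(U)\Big], \tag{22}$$

where $U\in H^1$ vanishes in the exterior and is rigid on each inclusion.

To prove Eq. (22), note that by Theorem 1 the inner limit is $\sup_{u\in V}[2f\cdot u-\sum\alpha_x|B_xu|^2]$. Put $u(x)=\xi^{1-d/2}U(x/\xi)$. Since $\alpha\ge1$, Korn's inequality makes the maximizers weakly compact in $H^1$. Theorem 2 and lower semicontinuity of the energy on compact subsets of $\Omega$ give the upper bound.

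For the lower bound, use smooth trial fields whose strain vanishes near $\partial\Omega$. Their energies converge by Theorem 2. They are also dense in the energy norm. Indeed, $\alpha_*\simeq2/\mathrm{dist}^2$ at the boundary. Cutting off the non-rigid part of $U$ in a layer of width $\delta$ therefore costs at most $C\int_{\rm layer}\alpha_*|e(U)|^2$, by the Korn–Poincaré inequality. This cost vanishes as $\delta\to0$.

## VI. Discussion

A wall stiffens the host in two ways. The constraint is passed from cell to cell through the second moment of $w$, and this contribution is screened at the length $\xi$. The wall also reflects the strain field of each bond back to that bond. This contribution is carried by static acoustic modes and is not screened. A gradient expansion with bulk coefficients retains only the first mechanism.

By equipartition, $T_x$ is the thermal elastic energy of a cell in units of $k_BT/2$. The exponent in Eq. (17) is therefore the familiar one for the energy density of a massless field near a boundary [12]. What is established here is that this law survives disorder of any strength allowed by Eq. (5), and that it determines the far part of the interphase.

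In three dimensions the tail is small. For $\nu=0.3$, Eq. (2) gives $0.071/(\varkappa\rho z^3)$, which is of order $1/\xi$ at $z\sim\xi$. Equating it to $e^{-z/\xi}$ suggests a crossover at $z\sim\xi\ln\xi$. There is thus no conflict with the simulations supporting Eq. (1) [7].

In two dimensions the tail is of order $1/\ln\xi$ at $z\sim\xi$, and the suggested crossover is $\xi\ln\ln\xi$. Planar networks are therefore the natural place to look for it. Logarithmic corrections are also known in the finite-size scaling of two-dimensional jammed packings [13]. Both crossover positions are estimates and are not proved here.

The results have three limitations.

- The constants in Theorem 1 depend on $\varkappa$, so Eq. (22) is proved only for the stated order of limits.
- At finite $s$, Eq. (20) concerns the relaxed bond stiffness. The tensor structure of the tail of $\Phi^{\rm eff}$ at finite $s$ is not determined.
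- Correlated bonds, as in Ref. [7], are covered only by Theorem 3, and only when they satisfy Eqs. (4) and (5).

## VII. Conclusion

For independent Gaussian bonds, the planar effective medium was shown to have relative error $O(1/s)$, uniformly in size and geometry. Its strong-disorder limit is Eq. (1), with $\xi^2\propto1/\varkappa$ in three dimensions and $\xi^2\propto\ln(1/\varkappa)/\varkappa$ in two.

At any fixed disorder strength, the interphase is not exponentially localized. Near a wall the contrast decays as $\mathcal A/(\varkappa d\,z^d)$, where $\mathcal A$ depends only on Poisson's ratio for an isotropic host. The same amplitude gives the exact asymptotic excess of states of self-stress in every stationary ergodic network that is locally rigid.

## Appendix A: Random matrix theory: the error of averaging

In this Appendix, $C$ and $c$ are positive constants depending only on $B$ and $\varkappa$.

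### 1. Local rigidity

For a finite set $Y$ of cells, write $B_Y=(B_y)_{y\in Y}$. For one copy, the ratio $\operatorname{rank}B_Y/|Y|$ is at most $d+o(1)<m$ when $Y$ is a large cube. Choose a nonempty subset $\Lambda$ of such a cube with the smallest ratio $t<m$, and translate it to contain $0$.

On the quotient by $\ker B_\Lambda$, with norm $|u|=|B_\Lambda u|$, all positive weights satisfy

$$\det\sum_{y\in\Lambda}\lambda_yB_y^TB_y\ge c\prod_{y\in\Lambda}\lambda_y^{t}. \tag{A1}$$

To see this, order the cells so that $\lambda_1\ge\lambda_2\ge\dots$. Select a basis of rows greedily, taking $d_j$ rows from the $j$th cell. By the Cauchy–Binet formula, the determinant is at least $c\prod\lambda_j^{d_j}$. Minimality of $t$ gives $d_1+\dots+d_j\ge tj$, with equality at $j=|\Lambda|$. Summation by parts then gives $\sum(d_j-t)\ln\lambda_j\ge0$.

With $s$ copies the quotient has dimension $N=st|\Lambda|$. Let $\sigma$ be the smallest singular value of $Z_\Lambda B_\Lambda$ on it, and let $K=\max_{y\in\Lambda}\|Z_y\|$. For $\epsilon<1/2$, consider

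$$J=\int_{|u|\ge1/2}\exp\Big(-\frac{s\,|Z_\Lambda B_\Lambda u|^2}{2\epsilon^2}\Big)du.$$

If $\sigma\le\epsilon$ and $K\le\epsilon^{-\delta}$, the integrand is at least $e^{-2s}$ on a ball of radius $\epsilon^{1+\delta}$. Then $J\ge C^{-s}s^{-N/2}\epsilon^{(1+\delta)N}$.

Now fix $t<t'<m$. Gaussian averaging, rescaling of $u$, and the inequality $\prod_y(1+|B_yu|^2)\ge|u|^2$ give

$$\langle J\rangle\le\epsilon^N(2\epsilon)^{(m-t')s}\int\prod_{y\in\Lambda}(1+|B_yu|^2)^{-t's/2}du.$$

Write each factor as $\Gamma(a)^{-1}\int_0^\infty\lambda^{a-1}e^{-\lambda(1+|B_yu|^2)}d\lambda$, where $a=t's/2$ and $\Gamma(a)$ is Euler's function. Integration over $u$, Eq. (A1) and Stirling's formula bound the last integral by

$$C^s\left[\frac{\Gamma((t'-t)s/2)}{\Gamma(t's/2)}\right]^{|\Lambda|}\le C^ss^{-N/2}.$$

Choose $\delta$ with $\delta t|\Lambda|<m-t'$. Use Markov's inequality and the standard bound $\Pr(\|Z_y\|>\sqrt m+\sqrt r+v)\le e^{-sv^2/2}$. For small $\epsilon$ they yield

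$$\Pr(\sigma\le\epsilon)\le(C\epsilon^c)^s. \tag{A2}$$

Let $\theta_x$ be $1/\sigma$ for the cluster $Y=x+\Lambda$. Then $|B_Yu|\le\theta_x|Z_YB_Yu|$ for all $u$. Any fixed moment of $\theta_x$ and $K$ is bounded uniformly for large $s$. This proves Eq. (5).

### 2. Fluctuations

Write $G=\Phi^{-1}$ and $\mathcal G_{xy}=B_xGB_y^T$. Fix $Y=y+\Lambda$, and let $G^0$ be obtained by replacing $Z^TZ$ with $1$ on $Y$. Then $\|B_YGB_Y^T\|\le\theta_y^2$ and $\|B_YG^0B_Y^T\|\le1$. With $K$ now referring to $Y$, the resolvent identity in its two orders gives

$$|B_YGf|\le[1+\theta_y^2(1+K^2)]\,|B_YG^0f|,\qquad |B_YG^0f|\le(2+K^2)\,\theta_y\,|Z_YB_YGf|.$$

The prefactors depend only on $Z_Y$, while $G^0$ is independent of $Z_Y$. For every $f$ determined by the matrices outside $Y$, it follows that

$$\langle|B_YGf|^2\rangle\le C\langle|Z_YB_YGf|^2\rangle. \tag{A3}$$

For deterministic $f$, summation over $y$ gives

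$$\sum_y\langle|B_yGf|^2\rangle\le C f^T\langle G\rangle f. \tag{A4}$$

Differentiating $P=Z\mathcal GZ^T$ shows that the gradient of $T_x$ with respect to $Z_y$ is $2(1-P)_{yx}Z_x\mathcal G_{xy}$. The Gaussian Poincaré inequality therefore gives

$$\operatorname{Var}T_x\le\frac4s\sum_y\langle\|\mathcal G_{yx}Z_x^T\|_2^2\rangle.$$

If $x\notin y+\Lambda$, apply Eq. (A3) to the columns of $B_x^TZ_x^T$, and use $\sum_{y'}\|P_{y'x}\|_2^2=T_x\le ms$. Each of the remaining $|\Lambda|$ terms is at most $\langle\theta_y^2T_x\rangle$. Hence

$$\operatorname{Var}T_x\le C. \tag{A5}$$

### 3. Closing the equation

The last step is Gaussian integration by parts [14]. It is justified, as is the Poincaré inequality above, by replacing $\Phi$ with $\Phi+\epsilon$ and letting $\epsilon\to0$ using Eq. (A2).

For deterministic $a$ and $f$, put $\zeta_x=B_xGf$. Then

$$\langle Z_xa\cdot Z_x\zeta_x\rangle=mg_x\langle a\cdot\zeta_x\rangle-\frac1s\Big\langle(T_x-\langle T_x\rangle)\,a\cdot\zeta_x+Z_x\mathcal G_{xx}a\cdot Z_x\zeta_x\Big\rangle. \tag{A6}$$

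In the last term, $|Z_x\mathcal G_{xx}a|^2\le a\cdot\mathcal G_{xx}a\le\theta_x^2|a|^2$.

First take $f=B_x^Ta$ and sum over an orthonormal basis of vectors $a$. Since $\operatorname{Tr}\mathcal G_{xx}\le rs\theta_x^2$, Eq. (A5) gives

$$ms(1-g_x)=mg_x\langle\operatorname{Tr}\mathcal G_{xx}\rangle+O(1). \tag{A7}$$

In particular, $g_x\ge c$ for large $s$.

Next put $\bar\Phi=m\sum_xg_xB_x^TB_x\otimes1_s$, take $a=B_x\bar\Phi^{-1}f$, and sum Eq. (A6) over $x$. The left side becomes $f^T\bar\Phi^{-1}f$, and the first term on the right becomes $f^T\langle G\rangle f$. Equations (A4) and (A5) and the Cauchy–Schwarz inequality give

$$\big|f^T\langle G\rangle f-f^T\bar\Phi^{-1}f\big|\le\frac Cs\,(f^T\langle G\rangle f)^{1/2}(f^T\bar\Phi^{-1}f)^{1/2}. \tag{A8}$$

The two quadratic forms thus agree within a factor $1+O(1/s)$. Inserting this into Eq. (A7) yields $mg_x+\tau_x^V(g)=m+O(1/s)$.

Multiplying $g$ by $1\pm C/s$ leaves $\tau$ unchanged and fixes the sign of the residual. The comparison principle gives $\gamma_x/g_x=1+O(1/s)$. Together with Eq. (A8), this proves Theorem 1.

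## Appendix B: The limit of strong disorder

### 1. The homogeneous kernel

By Korn's inequality, the symbol $b(q)$ of $B$ satisfies $b^*b\ge c|q|^2$. Also $b(0)=0$. The $j$th derivatives of $\Pi(q)=b(b^*b)^{-1}b^*$ are thus $O(|q|^{-j})$, and those of $(b^*b)^{-1}b^*$ are $O(|q|^{-j-1})$.

A dyadic decomposition of the Fourier integral shows that $\psi(y)=\Pi_{y0}$ is $O(|y|^{-d})$. It also shows that $\psi=Bu$ with $u=O(|y|^{1-d})$. Norms and scalar products of such matrix-valued fields include the trace.

Suppose $V$ contains all fields supported in $|y|\le\ell$. Cutting off $u$ at this scale gives

$$\|(\Pi-\Pi^V)\delta_y\|^2\le C\ell^{-d},\qquad|y|\le\ell/2, \tag{B1}$$

where $\delta_y$ is the identity matrix placed in cell $y$.

The field $\phi_k=(e^{ik\cdot y}-1)\psi$ has Fourier transform $\Pi(q-k)-\Pi(q)$. Both projectors have rank $d$, so

$$\|\Pi\phi_k\|^2=\int\frac{d^dq}{(2\pi)^d}\big[d-\operatorname{Tr}\Pi(q)\Pi(q-k)\big]=\tfrac12\|\phi_k\|^2. \tag{B2}$$

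In two dimensions, $\|\phi_k\|^2=2k^2D(1/|k|)+O(k^2)$. Near $q=0$, $\Pi(q)=\Pi_0(\vartheta)+O(|q|)$, where $\vartheta$ is the polar angle. Evaluating the same norm in Fourier space gives

$$D(\ell)=\frac{\ln\ell}{8\pi}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\operatorname{Tr}(\partial_\vartheta\Pi_0)^2+O(1). \tag{B3}$$

The coefficient is positive, because the space of plane-wave strains depends on the direction. For the same reason, $D(\infty)>0$ in three dimensions.

In an isotropic plane with moduli $\mathcal K$ and $\mu$, the complement of $\Pi_0$ among uniform strains is generated by a uniaxial stress perpendicular to $q$. In energy-normalized coordinates it is the unit vector

$$(\sqrt\mu,\ \sqrt{\mathcal K}\cos2\vartheta,\ \sqrt{\mathcal K}\sin2\vartheta)/\sqrt{\mathcal K+\mu}.$$

Thus $\operatorname{Tr}(\partial_\vartheta\Pi_0)^2=8\mathcal K/(\mathcal K+\mu)=4(1+\nu)$, which gives Eq. (13).

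### 2. Slowly varying weights

**Lemma.** *Let $\beta_y=\exp f((y-x)/\ell)$, and let $V$ contain all fields supported in $|y-x|\le\ell$. As $\ell\to\infty$,*

$$d-\tau_x^V(\beta)=\frac{D(\ell)}{\ell^2}\,[\Delta f(0)+o(1)], \tag{B4}$$

*uniformly in $V$ and for $f-f(0)$ bounded in $C^3(\mathbb R^d)$.*

*Proof.* Take $x=0$ and $f(0)=0$. Put $E=\beta-1$ and $\epsilon^2=D(\ell)/\ell^2$. In both dimensions $\ell^{-d}=o(\epsilon^2)$. The resolvent identity reads

$$\Gamma^V=\Pi^V-\Pi^VE\Pi^V+\Pi^VE\Gamma^VE\Pi^V. \tag{B5}$$

Since $|E_y|\le C\min(|y|/\ell,1)$, the field $\phi=E\psi$ has norm $O(\epsilon)$. Equations (B1) and (B5) give

$$\tau_0^V(\beta)=d-\sum_yw(y)E_y+(\phi,\Gamma^V\phi)+o(\epsilon^2). \tag{B6}$$

Taylor expansion and the cubic symmetry of $w$ give

$$\sum_yw(y)E_y=\epsilon^2\big[\Delta f(0)+|\nabla f(0)|^2+o(1)\big]. \tag{B7}$$

To treat the third term of Eq. (B6), let $\phi'$ be the restriction of $\phi$ to $|y|\le\ell'=\ell/\ln\ell$. The decay of $\psi$ gives $\|\phi-\phi'\|=o(\epsilon)$ and $\sum_y|\phi'(y)|\le C\ell'/\ell$. By Eq. (B1), $\|(\Pi-\Pi^V)\phi'\|=o(\epsilon)$. Equation (B5) then implies

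$$\big|(\phi',\Gamma^V\phi')-\|\Pi\phi'\|^2\big|\le C\sum_y|E_y|\,|\Pi\phi'(y)|^2+o(\epsilon^2).$$

The region $|y|\le2\ell'$ contributes $O(\epsilon^2\ell'/\ell)$. Outside it, $|\Pi\phi'(y)|\le C|y|^{-d}\ell'/\ell$, so the contribution is $O(\ell'^{\,2-d}\ell^{-2})$. Both are $o(\epsilon^2)$. Hence $(\phi,\Gamma^V\phi)=\|\Pi\phi\|^2+o(\epsilon^2)$.

Finally, for $k=\nabla f(0)/\ell$ one has $\|\phi_k-i\phi\|^2\le C\ell^{-d}$. Equation (B2) gives

$$\|\Pi\phi\|^2=\tfrac12\|\phi\|^2+o(\epsilon^2)=\epsilon^2|\nabla f(0)|^2+o(\epsilon^2).$$

This cancels the gradient term of Eq. (B7). ∎

### 3. Convergence

Two classical facts about $\Delta F=e^F-1$ are used.

- Nonnegative solutions that diverge at a smooth boundary exist, and they are bounded in terms of the distance to the boundary [15].
- They satisfy $e^F\mathrm{dist}^2\to2$ uniformly at the boundary [16].

Both estimates follow by comparison with radial solutions in balls and tangent annuli, so they apply to all $\Omega$ considered here. The difference $v$ of two such solutions is therefore bounded and vanishes at the boundary. It obeys $\Delta v=c(X)v$ with $c\ge1$, so $v=0$. This proves uniqueness in Eq. (14).

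The rest follows the strategy of Barles and Souganidis for monotone schemes [17]. Note that $D(c\xi)/\xi^2=\varkappa d\,[1+o(1)]$ for every fixed $c>0$.

*Lower bound.* Let $F_\delta$ be the divergent solution in the $\delta$-neighborhood of $\Omega$. Put $f=F_\delta-\delta$ in the $\delta/2$-neighborhood, and extend it with bounded $C^3$ norm. In that neighborhood,

$$\Delta f-(e^f-1)\ge1-e^{-\delta}.$$

Take $\beta_x=e^{f(x/\xi)}$. Removing the rigid bodies can only increase $\tau$. The Lemma therefore gives $\mathcal R_x(\beta)<0$ for small $\varkappa$ in every cell whose stencil meets $\xi\Omega$. In all other cells $\tau_x^V=0$, and again $\mathcal R_x(\beta)<0$. Thus $\ln\alpha_x\ge F_\delta(x/\xi)-\delta$ in $\xi\Omega$.

*Upper bound.* Suppose that $\ln\alpha_y-f((y-x)/\ell)$ attains its maximum over a ball $|y-x|\le2\ell$ in the host at its center. Shrink $V$ to the fields supported within distance $\ell$ of $x$. Equations (8), (9) and (B4) give

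$$\varkappa d(\alpha_x-1)\le\frac{D(\ell)}{\ell^2}\,[\Delta f(0)+o(1)]. \tag{B8}$$

First take a ball $|X-X_0|<\varrho$ in $\Omega$, and put $p=\varrho^2-|X-X_0|^2$. Let $x$ maximize $\alpha_xp(x/\xi)^2$ in this ball, and let $3\ell$ be its distance to the sphere in lattice units. Apply Eq. (B8) to the rescaled function $-2\ln p$. It gives $\alpha_x\le1+C\xi^2/\ell^2$. For bounded $\ell$ the same estimate follows from $\alpha\le1+1/\varkappa$. Thus $\alpha p^2\le C$, and $\alpha$ is bounded on compact subsets of $\Omega$ uniformly in $\varkappa$.

Now let $F_O$ be the divergent solution in a smooth domain $O$ with compact closure in $\Omega$. If the maximum of $\ln\alpha_x-F_O(x/\xi)$ is positive, it is attained in a fixed compact subset of $O$. There Eq. (B8) with $\ell=c\xi$ gives $\alpha_x\le e^{F_O(x/\xi)}+o(1)$. The maximum is therefore $o(1)$.

As $\delta\to0$ and $O\uparrow\Omega$, both $F_\delta$ and $F_O$ converge monotonically to solutions that diverge at $\partial\Omega$. Uniqueness completes the proof of Theorem 2.

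## Appendix C: States of self-stress near a wall

The proof is written for one copy, since further copies only add an index.

The sum of $T_x$ over a cube of $L^d$ cells in the bulk is at most the rank of $ZB$ restricted to these cells. It is at least the dimension of the space of fields that deform only these cells. Both are $dL^d+O(L^{d-1})$, so $\langle T_x\rangle_{\rm bulk}=d$.

Let $\chi$ be smooth, with compact support in $X_1>0$. Put

$$\mathcal E(u)=\sum_x|Z_xB_xu|^2,\qquad\mathcal E_\chi(u)=\sum_x\chi^2(x/L)\,|Z_xB_xu|^2.$$

Complete the finitely supported fields in the norm $\mathcal E^{1/2}$. By Eq. (5), the elements of the completion are lattice fields modulo a rigid motion. The difference $Q=P_{\rm bulk}-P_{\rm wall}$ projects onto the subspace $\mathcal H$ of fields in equilibrium at all sites with $x_1>0$. Therefore

$$\sum_x\chi^2(x/L)\,n(x_1)=\Big\langle\sum_j\lambda_j(L)\Big\rangle, \tag{C1}$$

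where $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $\mathcal E_\chi$ relative to $\mathcal E$ on $\mathcal H$. We bound them uniformly and then find the limit of each one.

### 1. A summable bound

This step adapts a standard approximation argument for harmonic functions [18]. Put $p=4d$ and $1/p_\pm=1/2\mp1/p$. Let $K_x=\|Z_x\|$ and $\Theta=L^{-1/2}\|\theta\|_p\|K\|_p$. The norms are taken over a box of size $O(L)$ containing all cutoffs used below.

For $h\in\mathcal H$, one has $\mathcal E(h,\chi^2h)=0$. The variation of $\chi^2$ over a stencil is $O(|\chi|/L+L^{-2})$. The Cauchy–Schwarz and Hölder inequalities give

$$\mathcal E_\chi(h)\le CL^{-2}\|K\|_p^2\,\|h\|_{p_+}^2,$$

where the last norm is taken near the support of $\chi(\cdot/L)$.

Divide the box into cubes of side about $L/M$, with $M$ large and $M\le L$. Require $h$ to be orthogonal to rigid motions on each cube, which imposes $O(M^d)$ linear conditions. Let $\chi'$ be a second cutoff, equal to one near the support of $\chi$. The Korn and Sobolev–Poincaré inequalities on each cube, followed by Eq. (5), give

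$$\|h\|_{p_+}^2\le C\frac LM\|Bh\|_{p_-}^2\le C\frac LM\|\theta\|_p^2\,\mathcal E_{\chi'}(h).$$

Thus $\mathcal E_\chi(h)\le C\Theta^2M^{-1}\mathcal E_{\chi'}(h)$. Repeat this with $d+1$ nested cutoffs and the same cubes. The form $\mathcal E_\chi$ has rank $O(L^d)$, so the min–max principle gives, for all $j$,

$$\lambda_j(L)\le C(1+\Theta^{2d+2})\,j^{-1-1/d}. \tag{C2}$$

By the ergodic theorem, $\Theta$ is almost surely bounded in $L$. By Eq. (5) and Jensen's inequality, $\langle\Theta^{10}\rangle\le C$. Since $2d+2<10$, the sums in Eq. (C1) are uniformly integrable.

### 2. Homogenization

The method is that of oscillating test functions [19], with moment bounds replacing uniform ellipticity as in Ref. [20].

For a constant strain $e$, minimize $\langle|Z_0B_0(ey+\varphi)|^2\rangle$ over the closure of the bounded stationary fields $\varphi$. The minimum defines $e\cdot\bar{\mathcal C}e$. The minimizer $u_e=ey+\varphi_e$ is linear in $e$ and is in equilibrium at every site.

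By Eq. (5), $B\varphi_e$ is stationary, has zero mean and lies in $L^{p_-}$. In particular $|\langle Bu_e\rangle|^2\le Ce\cdot\bar{\mathcal C}e$, so $\bar{\mathcal C}$ is positive definite. The stress $\sigma_e=Z^TZBu_e$ also lies in $L^{p_-}$, and

$$\langle\sigma_e\rangle\cdot B_0(e'y)=e'\cdot\bar{\mathcal C}e.$$

Associate with a lattice field $v$ the rescaled field $v(LX)/L$. By the ergodic theorem, the strain of the rescaled $\varphi_e$ tends weakly to zero. The Korn and Rellich theorems show that, after subtracting a rigid motion, the rescaled $\varphi_e$ tends to zero in $L^{p_+}_{\rm loc}$. Likewise, any sequence with $\mathcal E(v_L)\le CL^d$ has a subsequence whose rescaling converges in $L^{p_+}_{\rm loc}$, modulo rigid motions, to a field $v$.

Let $\varepsilon(X)$ be a smooth, compactly supported field of symmetric tensors. Let $\zeta_x$ be $Z_xB_xu_e$ evaluated at $e=\varepsilon(x/L)$. Almost surely,

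$$L^{-d}\sum_x|\zeta_x|^2\to\int\varepsilon\cdot\bar{\mathcal C}\varepsilon,\qquad L^{-d}\sum_x\zeta_x\cdot Z_xB_xv_L\to\int\varepsilon\cdot\bar{\mathcal C}e(v). \tag{C3}$$

The first limit is the ergodic theorem. For the second, it suffices to take $\varepsilon=\omega(X)e$ with scalar $\omega$. Equilibrium gives $\sum_x\sigma_e\cdot B_x(\omega v_L)=0$, so the expression equals

$$-L^{-d}\sum_x\sigma_e(x)\cdot\sum_yb_y\Big[\omega\Big(\frac{x+y}L\Big)-\omega\Big(\frac xL\Big)\Big]v_L(x+y).$$

This pairs a sequence converging weakly in $L^{p_-}$ with one converging strongly in $L^{p_+}$. Its limit is $-\int\bar{\mathcal C}e\cdot(v\otimes\nabla\omega)$, as required.

Let $\bar{\mathcal E}$, $\bar{\mathcal E}_\chi$, $\bar{\mathcal H}$ and $\bar\lambda_j$ denote the continuum objects defined with $\bar{\mathcal C}$. Optimizing over $\varepsilon$ in Eq. (C3) gives

$$\liminf L^{-d}\mathcal E(v_L)\ge\bar{\mathcal E}(v). \tag{C4}$$

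For $\Psi\in C_c^\infty(\mathbb R^d)$, put $\Psi_L(x)=L\Psi(x/L)+\varphi_{e(\Psi)(x/L)}(x)$. Then $ZB\Psi_L$ differs from $\zeta$ with $\varepsilon=e(\Psi)$ by $o(L^{d/2})$ in norm. Consequently,

$$L^{-d}\mathcal E_\chi(\Psi_L)\to\bar{\mathcal E}_\chi(\Psi),\qquad L^{-d}\mathcal E(v_L,\Psi_L)\to\bar{\mathcal E}(v,\Psi). \tag{C5}$$

The first limit also holds for $\chi=1$.

### 3. The limit

Let $h_L\in\mathcal H$ have energy $O(L^d)$ and rescaled limit $h$. Equations (C4) and (C5) give $h\in\bar{\mathcal H}$, so $h$ is smooth for $X_1>0$. Choose $\Psi=h$ near the support of $\chi$, and put $v_L=h_L-\Psi_L$. The rescaled $v_L$ tends to zero there. Equilibrium of $h_L$ and Eq. (C5) give

$$\mathcal E_\chi(v_L)=\mathcal E(v_L,\chi^2v_L)+o(L^d)=-\mathcal E(\Psi_L,\chi^2v_L)+o(L^d)=o(L^d).$$

Hence $L^{-d}\mathcal E_\chi(h_L)\to\bar{\mathcal E}_\chi(h)$. Apply this and Eq. (C4) to the span of the first $j$ lattice eigenfunctions. The min–max principle gives $\limsup\lambda_j(L)\le\bar\lambda_j$.

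Conversely, take $h_L=Q\Psi_L$, whose energy is at most that of $\Psi_L$. Any limit $h$ lies in $\bar{\mathcal H}$, while $\Psi-h$ has finite energy and no strain for $X_1<0$. Thus $h$ is the orthogonal projection of $\Psi$ onto $\bar{\mathcal H}$. Approximating the first $j$ continuum eigenfunctions by such fields $\Psi$ gives $\liminf\lambda_j(L)\ge\bar\lambda_j$.

Equations (C1), (C2) and (16) now yield

$$\sum_x\chi^2(x/L)\,n(x_1)\to\sum_j\bar\lambda_j=\mathcal A[\bar{\mathcal C}]\int\chi^2X_1^{-d}\,dX. \tag{C6}$$

Moving the wall toward a cell shrinks $V$. By stationarity, $n(z)$ is therefore nonincreasing. Take $\chi$ supported in $1-\delta<X_1<1$, and then in $1<X_1<1+\delta$. Equation (C6) bounds $L^dn(L)$ from above and below, respectively. Letting $\delta\to0$ proves Eq. (17).

## Appendix D: The tail of the elastic contrast

### 1. Proof of Theorem 4

Theorem 3 applies to $Z_x=1$, for which $\bar{\mathcal C}=\mathcal C$. Hence

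$$n_0(z)=d-\tau_x^V(1)=\|(\Pi-\Pi^V)\delta_x\|^2$$

is nonincreasing, and $z^dn_0(z)\to\mathcal A$.

Consider weights between $1$ and $1+1/\varkappa$. Put $E=\beta/\beta_x-1$ on the cells deformed by $V$, and $E=0$ elsewhere. Equation (B5) gives

$$|\tau_x^V(\beta)-\tau_x^V(1)|\le C\sum_y|E_y|\,w(y-x)+Cn_0(z)\sup|E|. \tag{D1}$$

Constants may now depend on $\varkappa$. Recall that $\sum_y|y|w(y)<\infty$ and $\sum_{|y|>\ell}w(y)\le C\ell^{-d}$.

*Lower bound.* Take $0<a<\mathcal A/(\varkappa d)$. Put $\tilde z=\max(z,0)+z_0$ and $\beta_x=1+a\tilde z^{-d}$. Then $|E|\le Cz_0^{-d}$ everywhere, and $|E_y|\le C|y-x|\tilde z^{-d-1}$ for $|y-x|\le\tilde z/2$. Equation (D1) and $n_0(z)\ge n_0(\tilde z)$ give

$$d-\tau_x^V(\beta)\ge(1-Cz_0^{-d})\,n_0(\tilde z)-Cz_0^{-1}\tilde z^{-d}.$$

For large $z_0$ this exceeds $\varkappa d\,a\tilde z^{-d}$ in every cell. Thus $\mathcal R(\beta)\le0$ and $\alpha\ge\beta$.

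*Upper bound.* Take $a>\mathcal A/(\varkappa d)$, and choose $\delta>0$ with $\varkappa d\,a>\mathcal A(1-\delta)^{-d}$. Put

$$\beta_x=1+\min\{1/\varkappa,\ az^{-d}+Mz^{-d-1}\}$$

for $z>0$, and $\beta_x=1+1/\varkappa$ for $z\le0$. Where $\beta_x=1+1/\varkappa$, one has $\mathcal R_x=\tau_x^V\ge0$.

In every other cell $z\ge(\varkappa M)^{1/(d+1)}$. Move the wall to $\lfloor\delta z\rfloor$, which can only lower $\tau_x$. On the cells that remain deformable,

$$|E_y|\le C_\delta(\beta_x-1)\min(|y-x|/z,1),$$

with $C_\delta$ independent of $M$. Equation (D1) gives

$$d-\tau_x^V(\beta)\le n_0(z-\lfloor\delta z\rfloor)+C_\delta(\beta_x-1)/z.$$

For large $M$ this is at most $\varkappa d(\beta_x-1)$. Thus $\mathcal R(\beta)\ge0$ and $\alpha\le\beta$. Letting $a\to\mathcal A/(\varkappa d)$ in both bounds proves Eq. (19).

### 2. The isotropic amplitude

Fields supported in $z<0$ do not contribute to Eq. (16). Their orthogonal complement consists of fields in equilibrium on both sides of the plane $z=0$. Decompose these over tangential wave vectors of modulus $q$, and put $t=qz$.

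Let $\eta=3-4\nu$ for $d=3$, and $\eta=(3-\nu)/(1+\nu)$ for $d=2$. For $z>0$, the decaying solution of the Lamé equations polarized in the plane of the wave vector and the normal has amplitudes

$$u_\parallel=i(U_0-at)e^{-t},\qquad u_z=(W_0+at)e^{-t},\qquad a=(U_0+W_0)/\eta.$$

Its energy density is

$$e\cdot\mathcal Ce=2\mu q^2e^{-2t}\Big[(\eta-1)|a|^2+|U_0-W_0+a(1-2t)|^2\Big].$$

The integral over $z>0$ is $\mu q\,(|U_0+W_0|^2/\eta+|U_0-W_0|^2)$. The other half-space gives the same expression with $W_0\to-W_0$. The total energy is therefore

$$2\mu q(1+1/\eta)(|U_0|^2+|W_0|^2).$$

Summing the normalized densities of the two modes $W_0=\pm U_0$ gives

$$2qe^{-2t}\left[1+\frac{4t(t-1)}{\eta(\eta+1)}\right]. \tag{D2}$$

In three dimensions, the antiplane shear mode adds $qe^{-2t}$. Integration with the measure $d^{d-1}q/(2\pi)^{d-1}$ gives

$$\mathcal A=\frac3{8\pi}\left[1+\frac4{\eta(\eta+1)}\right]\quad(d=3),\qquad\mathcal A=\frac1{2\pi}\left[1+\frac2{\eta(\eta+1)}\right]\quad(d=2).$$

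Substituting $\eta$ yields Eq. (18).

## References

1. F. Leonforte, R. Boissière, A. Tanguy, J. P. Wittmer, and J.-L. Barrat, Phys. Rev. B **72**, 224206 (2005).
2. G. M. Odegard, T. C. Clancy, and T. S. Gates, Polymer **46**, 553 (2005).
3. Y. M. Beltukov, D. A. Conyuh, and I. A. Solov'yov, Phys. Rev. E **105**, L012501 (2022).
4. D. A. Conyuh, A. A. Semenov, and Y. M. Beltukov, *Effective elastic moduli of composites with a strongly disordered host material*, arXiv:2205.04869.
5. A. A. Semenov and Y. M. Beltukov, *Elastic properties of nanocomposites with amorphous matrix*, Phys. Solid State **67**, No. 4 (2025).
6. D. A. Conyuh, D. V. Babin, I. O. Raikov, and Y. M. Beltukov, *Large-scale exponential correlations of nonaffine elastic response of strongly disordered materials*, arXiv:2505.04554.
7. D. V. Babin, I. O. Raikov, and Y. M. Beltukov, *Nanoscale linear response of strongly disordered stable solids*, arXiv:2607.23768.
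8. C. R. Calladine, Int. J. Solids Struct. **14**, 161 (1978).
9. F. J. Wegner, Phys. Rev. B **19**, 783 (1979).
10. R. D. Yates, IEEE J. Sel. Areas Commun. **13**, 1341 (1995).
11. S. Wagner, R. Couillet, M. Debbah, and D. T. M. Slock, IEEE Trans. Inf. Theory **58**, 4509 (2012).
12. K. Symanzik, Nucl. Phys. B **190**, 1 (1981).
13. C. P. Goodrich *et al.*, Phys. Rev. E **90**, 022138 (2014).
14. L. Pastur and M. Shcherbina, *Eigenvalue Distribution of Large Random Matrices* (AMS, 2011).
15. J. B. Keller, Commun. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).
16. C. Bandle and M. Marcus, J. Anal. Math. **58**, 9 (1992).
17. G. Barles and P. E. Souganidis, Asymptotic Anal. **4**, 271 (1991).
18. I. Babuška and R. Lipton, Multiscale Model. Simul. **9**, 373 (2011).
19. V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).
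20. P. Bella, B. Fehrman, and F. Otto, Ann. Appl. Probab. **28**, 1379 (2018).
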